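\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Epi}{\mathrm{Epi}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}

\title{Smallest generating sets of large direct powers of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We prove that every finitely generated group $G$ with a non-trivial finite
quotient has a finite quotient $B$ such that $G^n$ and $B^n$ need exactly the
same number of generators for all large $n$. If $G$ has no non-trivial finite
quotient, then $O(\log n/\log\log n)$ elements suffice to generate $G^n$.
\end{abstract}

\section{Introduction}\label{sec:intro}
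Wiegold and Wilson show in \cite{WW} that the \emph{growth sequence} $d(G^n)$
of a finitely generated group $G$ is linear in $n$ if $G$ is not perfect, and
is $O(\log n)$ if $G$ is perfect. Here $d(X)$ is the smallest size of a
generating set of $X$. Erfanian \cite{Erf}, working on a problem of Stewart and
Wiegold \cite[Problem 1]{SW}, shows that a finitely generated perfect group
with non-trivial finite quotients has one whose growth sequence eventually
dominates that of every other. This leaves the question of whether that finite
quotient accounts for the growth sequence of $G$ itself. Our first result is
that it does, with no error term. We write $\Epi(G,S)$ for the set of
epimorphisms $G\to S$, and $\phi_k(S)$ for the number of generating $k$-tuples
of $S$.

\begin{theorem}\label{thm:main}
Let $G$ be a finitely generated group with a non-trivial finite quotient. Then
$G$ has a finite quotient $B$ such that $d(G^n)=d(B^n)$ for all sufficiently
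large $n$.

If $G$ is perfect and $s$ is the least order of a non-trivial quotient of $G$,
then for large $n$ this common value is the least $k$ such that
$$n\,|\Epi(G,S)|\le \phi_k(S)\quad
\text{for every quotient $S$ of $G$ of order $s$.}$$
\end{theorem}

So the rank of a large power of $G$ equals the rank of its profinite
completion. We do not assume that $G$ is finitely presented or residually
finite, and $G$ may have uncountably many infinite simple quotients. The
substance of the theorem is the perfect case. The imperfect case goes back to
\cite{Wie,WW}, and we include a proof in the Appendix.

For groups without finite quotients, the best general bound that we know of in
the literature is the logarithmic one of \cite{WW}; see \cite{Bri,QR} for later
accounts. Our second result improves its order of magnitude. Logarithms are to
base $2$ unless another base is shown.

\begin{theorem}\label{thm:gap}
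There is an absolute constant $C$ with the following property. Let $n$ be
sufficiently large in terms of $d$, and let $G_1,\ldots,G_n$ be $d$-generator
perfect groups with no non-trivial quotients of order less than $\log n$. Then
$$d(G_1\times\cdots\times G_n)\le \frac{C\log n}{\log\log n}.$$
In particular, $d(G^n)=O(\log n/\log\log n)$ for every finitely generated group
$G$ with no non-trivial finite quotient.
\end{theorem}

There is therefore a gap in the possible growth sequences of finitely generated
groups: each one is $\Theta(n)$, $\Theta(\log n)$ or $O(\log n/\log\log n)$.
The first assertion of Theorem~\ref{thm:gap} is best possible apart from the
value of $C$, as we explain in Section~\ref{sec:examples}. We do not know
whether the second is. In particular we do not decide whether the growth
sequence of a group without finite quotients is always bounded. By
\cite[Theorem 4.4]{WW}, it is bounded when some element has infinite order in
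every non-trivial quotient.

Gasch\"utz's lemma \cite{Gas} lifts generating tuples over a finite normal
subgroup. To prove Theorem~\ref{thm:main} we lift them from $B^n$ to $G^n$,
where the kernel is usually infinite, by making random choices. As in the work
of Hall \cite{Hall} and Th\'evenaz \cite{The} on finite groups, the task is to
avoid the diagonal subgroups that come from simple quotients. There may be
infinitely many of these, but they have only finitely many different
intersections with a fixed finite set, and we make all of our choices inside
such a set. For Theorem~\ref{thm:gap} the finite set must also be small. We
construct it by the derandomised squaring method of Rozenman and Vadhan
\cite{RV}, which we analyse for infinite groups by means of a trace inequality.

\section{Definitions and preliminary results}\label{sec:defs}
We begin with three standard facts on direct products. The commutator argument
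in the first can be found in \cite[page 643]{BM}.

\begin{lemma}\label{lem:pairs}
Let $n\ge2$ and $H\le X=G_1\times\cdots\times G_n$. Suppose that $H[X,X]=X$ and
that $H$ projects onto $G_i\times G_j$ for all $i\ne j$. Then $H=X$.
\end{lemma}
\begin{proof}
Fix $i$, and take elements $g_j\in G_i$ for $j\ne i$. There exist $h_j\in H$
with $i$-th coordinate $g_j$ and $j$-th coordinate $1$. The left-normed
commutator of the $h_j$ is trivial outside the $i$-th coordinate, where it
equals the commutator of the $g_j$. So $H$ contains the term $\gamma_{n-1}(X)$
of the lower central series. A nilpotent group has no proper supplement to its
derived subgroup, so $H=X$.
\end{proof}

\begin{lemma}\label{lem:goursat}
Let $G_1$ and $G_2$ be finitely generated, and let $H$ be a proper subgroup of
$G_1\times G_2$ that projects onto both factors. Then there are a simple group
$T$ and epimorphisms $\alpha:G_1\to T$ and $\beta:G_2\to T$ such that
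$\alpha(g_1)=\beta(g_2)$ for all $(g_1,g_2)\in H$.
\end{lemma}
\begin{proof}
By Goursat's lemma, $H$ is the fibre product of $G_1$ and $G_2$ over a
non-trivial common quotient. That quotient is finitely generated, so it maps
onto a simple group.
\end{proof}

\begin{lemma}\label{lem:hall}\cite{Hall}
Let $S_1,\ldots,S_r$ be pairwise non-isomorphic non-abelian finite simple
groups. Then $S_1^{n_1}\times\cdots\times S_r^{n_r}$ can be generated by $k$
elements if and only if $n_i|\Aut(S_i)|\le\phi_k(S_i)$ for all $i$. In
particular, this requires $n_i\le|S_i|^k$.
\end{lemma}

By a \emph{list} in a group $T$ we mean a non-empty finite sequence
$Y=(y_1,\ldots,y_L)$ of elements of $T$, with repetitions allowed. We write
$\mu_Y(t)$ for the proportion of its entries that equal $t$. Let $\pi$ be the
left regular representation of $T$ on $\ell^2(T)$, let $(\delta_t)_{t\in T}$ be
the standard basis, and put
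$$P_Y:=\frac1L\sum_{u=1}^L\pi(y_u),\quad\text{so that}\quad
P_Y\delta_1=\mu_Y.$$
The \emph{lazy list} on $a_1,\ldots,a_d$ has length $4d$. It consists of
$a_1^{\pm1},\ldots,a_d^{\pm1}$ and $2d$ copies of the identity. If $Y$ is this
list, then
\begin{equation}\label{eq:lazy}
I-P_Y=\frac1{4d}\sum_{i=1}^d(I-\pi(a_i))^*(I-\pi(a_i)),
\end{equation}
and so $0\le P_Y\le I$. We write $Y^m$ for the list of all $L^m$ products of
$m$ entries of a list $Y$, so that $P_{Y^m}=P_Y^m$. When $T$ is infinite, we
interpret $1/|T|$ as $0$.

The next lemma is a weak form of a well-known estimate for random walks. It is
important for us that $m$ does not depend on $T$.

\begin{lemma}\label{lem:walk}
Let $T=\langle a_1,\ldots,a_d\rangle$, let $Y$ be the lazy list on these
generators, and let $\eps>0$. If $m\ge16d/\eps^3$, then
$\mu_{Y^m}(t)\le1/|T|+\eps$ for all $t\in T$.
\end{lemma}
\begin{proof}
Put $P:=P_Y$ and $\mu:=P^m\delta_1$. We have $(1-x)x^{2m}\le1/(2m+1)$ for
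$0\le x\le1$, so \eqref{eq:lazy} gives
$$E:=\sum_{i=1}^d\sum_{t\in T}(\mu(a_it)-\mu(t))^2
=4d\,\langle(I-P)P^{2m}\delta_1,\delta_1\rangle<\frac{2d}m\le\frac{\eps^3}8.$$
Suppose that $\mu(t_0)>1/|T|+\eps$, and let $U$ be the set of $t$ with
$\mu(t)>1/|T|+\eps/2$. The values of $\mu$ sum to $1$, so $|U|<2/\eps$ and
$U\ne T$. The graph on $T$ with edges $\{t,a_it\}$ is connected, and a shortest
path in it from $t_0$ to $T\setminus U$ has at most $|U|$ edges. Along this
path $\mu$ drops by more than $\eps/2$. By the Cauchy--Schwarz inequality,
$E\ge(\eps/2)^2/|U|>\eps^3/8$, which is a contradiction.
\end{proof}

\section{The lifting procedure}\label{sec:lift}
In this section and the next, $G$ is a $d$-generator perfect group with a
non-trivial finite quotient, and $s$ is the least order of such a quotient.
All quotients of order $s$ are non-abelian simple. Their kernels are also
kernels of homomorphisms $G\to\Sym(s)$, so there are finitely many of them. Let
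$K$ be their intersection, and put $B:=G/K$. Then
\begin{equation}\label{eq:B}
B\cong\prod_S S^{|\Epi(G,S)|/|\Aut(S)|},
\end{equation}
where $S$ runs over the isomorphism types of quotients of $G$ of order $s$.
Every simple quotient of $B$ has order $s$. Hence each epimorphism $\beta$ from
$G$ to a simple group $T$ is of one of the following two types.
\begin{description}
\item[Type 1] $|T|=s$, and $\beta$ factors through $B$.
\item[Type 2] $|T|\ge s+1$ (possibly $T$ is infinite), and $\beta(K)=T$.
\end{description}

\begin{notation}\label{not:1}
Set $b:=|B|$ and $q:=db$. By Schreier's lemma we can write
$K=\langle h_1,\ldots,h_q\rangle$. Set
$$\rho:=\frac2{2s+1},\qquad \eps:=\rho-\frac1{s+1}>0,\qquad
m:=\lceil16q/\eps^3\rceil,\qquad L:=(4q)^m.$$
Let $W$ be the list of length $L$ formed by all products of $m$ entries of the
lazy list on $h_1,\ldots,h_q$. Let $R$ be a transversal of $K$ in $G$, and let
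$Z$ be the set of products $rw$ with $r\in R$ and $w$ an entry of $W$, so that
$|Z|\le bL$. Finally, let $k_0$ be the least positive integer $k$ such that
\begin{equation}\label{eq:k0}
(q+1)(1-1/L)^{k/b}+2^{(bL)^2}(s\rho)^k<1.
\end{equation}
\end{notation}

Since $s\rho<1$, the integer $k_0$ exists, and \eqref{eq:k0} holds for all
$k\ge k_0$. None of these objects depends on $n$.

The input to the procedure is a generating $k$-tuple of $B^n$, where $k\ge k_0$
and $n\ge1$. We regard it as an $n\times k$ matrix whose columns are the
generators, and we denote its rows by $\bar x_1,\ldots,\bar x_n\in B^k$. We
shall lift the rows one at a time to rows $x_1,\ldots,x_n\in Z^k$.

Call two rows $x,x'\in Z^k$ \emph{linked} if there are epimorphisms
$\alpha,\beta$ of Type 2, from $G$ to the same simple group, such that
$\alpha(x)=\beta(x')$. Here $\alpha$ and $\beta$ are applied to each entry.

\medskip
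\noindent\textbf{\underline{The lifting step}}. Suppose that
$x_1,\ldots,x_{j-1}$ have been chosen. Let $(r_1,\ldots,r_k)\in R^k$ be the row
that maps to $\bar x_j$. Choose entries $w_1,\ldots,w_k$ of $W$ independently
and uniformly at random, and put
$$x_j:=(r_1w_1,\ldots,r_kw_k).$$
We accept $x_j$ if its entries generate $G$ and it is not linked to any of
$x_1,\ldots,x_{j-1}$. Otherwise we choose again.

\section{Proof that the lifting succeeds}\label{sec:proof}
We keep the notation of Section~\ref{sec:lift}. Theorem~\ref{thm:main} will
follow from the next result, which holds for every $n$.

\begin{lemma}\label{lem:lift}
If $k\ge k_0$, then every generating $k$-tuple of $B^n$ is the image of a
generating $k$-tuple of $G^n$.
\end{lemma}
\begin{proof}
We first show that, whatever $x_1,\ldots,x_{j-1}$ are, the random row $x_j$ is
accepted with positive probability.

\smallskip
\noindent\textbf{The probability that $x_j$ does not generate $G$.}
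Some $r\in R$ occurs at least $k/b$ times among $r_1,\ldots,r_k$. Suppose that
each of $1,h_1,\ldots,h_q$ occurs as $w_l$ for some $l$ with $r_l=r$. Then the
subgroup generated by the entries of $x_j$ contains $r,rh_1,\ldots,rh_q$, and
hence contains $K$. It also maps onto $B$, so it is $G$. Each of
$1,h_1,\ldots,h_q$ is an entry of $W$. So the probability that $x_j$ fails to
generate $G$ is at most $(q+1)(1-1/L)^{k/b}$.

\smallskip
\noindent\textbf{The probability that $x_j$ is linked to an earlier row.}
Fix $i<j$, and write $x_i=(z_1,\ldots,z_k)$. Consider first a fixed pair of
epimorphisms $\alpha,\beta:G\to T$ of Type 2. We have $\alpha(x_i)=\beta(x_j)$
if and only if
$$\beta(w_l)=\beta(r_l)^{-1}\alpha(z_l)\quad\text{for }1\le l\le k.$$
Since $\beta(h_1),\ldots,\beta(h_q)$ generate $T$, Lemma~\ref{lem:walk} shows
that each of these equations holds with probability at most
$1/(s+1)+\eps=\rho$. They are independent, so the event
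$\alpha(x_i)=\beta(x_j)$ has probability at most $\rho^k$.

All entries of $x_i$ and $x_j$ lie in $Z$. So this event depends on
$(T,\alpha,\beta)$ only through the set
$$\{(z,z')\in Z\times Z:\alpha(z)=\beta(z')\}.$$
Hence at most $2^{(bL)^2}$ different events arise as $(T,\alpha,\beta)$ varies,
and $x_i$ and $x_j$ are linked with probability at most $2^{(bL)^2}\rho^k$.

Since $B^n$ is generated by $k$ elements, Lemma~\ref{lem:hall} gives
$n\le s^k$. So the probability that $x_j$ is linked to some earlier row is at
most $2^{(bL)^2}(s\rho)^k$. By \eqref{eq:k0}, an acceptable row $x_j$ exists.

\smallskip
\noindent\textbf{The output generates $G^n$.}
Let $H\le G^n$ be generated by the columns of the matrix with accepted rows
$x_1,\ldots,x_n$. Then $H$ projects onto each factor, so we may assume that
$n\ge2$. Suppose that the projection of $H$ to the coordinates $i<j$ is not
$G\times G$. By Lemma~\ref{lem:goursat}, we have $\alpha(x_i)=\beta(x_j)$ for
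some epimorphisms $\alpha,\beta$ onto a simple group $T$. They have the same
type, since the type depends only on $|T|$. The rows are not linked, so both
are of Type 1. They therefore induce epimorphisms
$\bar\alpha,\bar\beta:B\to T$ with
$\bar\alpha(\bar x_i)=\bar\beta(\bar x_j)$. This is impossible, because the
input generates $B^n$. So $H$ projects onto every pair of factors. As $G$ is
perfect, Lemma~\ref{lem:pairs} gives $H=G^n$.
\end{proof}

Now let $n\ge s^{k_0}$, and put $k:=d(B^n)$. Then $k\ge k_0$ by
Lemma~\ref{lem:hall}, so $d(G^n)\le k$ by Lemma~\ref{lem:lift}. The reverse
inequality holds because $B^n$ is a quotient of $G^n$. The formula for $k$
follows from \eqref{eq:B} and Lemma~\ref{lem:hall}. This proves
Theorem~\ref{thm:main} for perfect groups, and Lemma~\ref{lem:imperfect} below
covers the other groups.

\section{Proof of the sublogarithmic bound}\label{sec:gap}
Let $F$ be the free group on $a_1,\ldots,a_d$. The lists in
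Lemma~\ref{lem:walk} have length exponential in a power of $1/\eps$. To prove
Theorem~\ref{thm:gap} we need lists of polynomial length with the same
property, and one list must serve for all quotients of $F$.

\begin{lemma}\label{lem:short}
There is an absolute constant $c\ge1$ such that, for all $d\ge1$ and
$0<\eps\le1/2$, there is a list $Y$ in $F$ of length at most $(2d/\eps)^c$ with
$$\mu_{\psi(Y)}(t)\le1/|T|+\eps$$
for every epimorphism $\psi:F\to T$ and every $t\in T$.
\end{lemma}
\begin{proof}
The squaring operation below, and its use in two phases, are taken from
\cite{RV}. Its analysis by an inequality between operators appears, for finite
graphs, in \cite{MRSV}. The lists that we construct will not depend on $\psi$.
To analyse them we fix $\psi$, and abbreviate $P_{\psi(Y)}$ to $P_Y$.

\smallskip
\noindent\textbf{The squaring step.}
Let $Y=(y_1,\ldots,y_L)$ be a list in $F$ with $P_Y\ge0$. Let $D\ge4$ be an
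integer, and put $\lambda:=4/D$. By the main theorem of \cite{MSS}, there is a
$D$-regular bipartite Ramanujan multigraph with $L$ vertices on each side. In
other words, there is an $L\times L$ matrix $N$ of non-negative integers, with
all row and column sums equal to $D$, whose norm on the vectors of coordinate
sum zero is at most $2\sqrt{D-1}$. The symmetric matrix $A:=NN^{\sf T}/D^2$
fixes the constant vectors, and its eigenvalues on their orthogonal complement
lie in $[0,\lambda]$.

Let $Y'$ be the list that contains $(NN^{\sf T})_{uv}$ copies of $y_u^{-1}y_v$
for each pair $(u,v)$. It has length $LD^2$. For $\xi\in\ell^2(T)$, put
$\xi_u:=\pi(\psi(y_u))\xi$, and let $\bar\xi=P_Y\xi$ be the mean of the
$\xi_u$. Then
$$\langle P_{Y'}\xi,\xi\rangle=\frac1L\sum_{u,v}A_{uv}\langle\xi_v,\xi_u\rangle
=\|\bar\xi\|^2+\frac1L\sum_{u,v}A_{uv}
\langle\xi_v-\bar\xi,\xi_u-\bar\xi\rangle.$$
The last term is non-negative, and it is at most
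$\frac\lambda L\sum_u\|\xi_u-\bar\xi\|^2=\lambda(\|\xi\|^2-\|\bar\xi\|^2)$.
Therefore
\begin{equation}\label{eq:square}
0\le P_{Y'}\le g(P_Y),\quad\text{where}\quad g(x):=\lambda+(1-\lambda)x^2.
\end{equation}

\smallskip
\noindent\textbf{A trace inequality.}
The functional $\tau(X):=\langle X\delta_1,\delta_1\rangle$ is a positive trace
on the $C^*$-algebra generated by $\pi(T)$. Let $0\le X_0\le X_1$ in this
algebra, and put $V:=(X_1-X_0)^{1/2}$ and $X_\theta:=X_0+\theta V^2$. For
$i\ge1$ and $0\le\theta\le1$ we have
$$\frac{\rm d}{{\rm d}\theta}\,\tau(X_\theta^i)
=i\,\tau(VX_\theta^{i-1}V)\ge0.$$
This gives the standard inequality
\begin{equation}\label{eq:trace}
\tau(h(X_0))\le\tau(h(X_1))
\end{equation}
for all polynomials $h$ with non-negative coefficients.

Let $Y_0$ be the lazy list on $a_1,\ldots,a_d$, and form $Y_1,\ldots,Y_J$ by
successive squaring steps, with parameters to be specified. Let
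$g_1,\ldots,g_J$ be the corresponding polynomials, and put $P_j:=P_{Y_j}$. Each
composite $f_j:=g_J\circ\cdots\circ g_{j+1}$, with $f_J(x)=x$, has non-negative
coefficients that sum to $1$. By \eqref{eq:square} and \eqref{eq:trace},
$$\tau(f_j(P_j))\le\tau(f_j(g_j(P_{j-1})))=\tau(f_{j-1}(P_{j-1})),$$
and so $\tau(P_J)\le\tau(f_0(P_0))$.

Write $f_0(x)=\sum_i\omega_ix^i$, and put $m:=\lceil128d/\eps^3\rceil$. For
$i\ge m$, Lemma~\ref{lem:walk} gives $\tau(P_0^i)\le1/|T|+\eps/2$. For $i<m$ we
have $\tau(P_0^i)\le1\le3(1-1/m)^i$. Multiplying by $\omega_i$ and summing, we
obtain
\begin{equation}\label{eq:bound}
\tau(P_J)\le1/|T|+\eps/2+3f_0(1-1/m).
\end{equation}
Also $P_J\ge0$ and $\langle P_J\delta_t,\delta_t\rangle=\tau(P_J)$ for all $t$,
so the Cauchy--Schwarz inequality gives
$\mu_{\psi(Y_J)}(t)=\langle P_J\delta_1,\delta_t\rangle\le\tau(P_J)$. By
\eqref{eq:bound}, we can take $Y=Y_J$ provided that $f_0(1-1/m)\le\eps/6$ and
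$Y_J$ is short enough. We choose the parameters by following the successive
images of $1-1/m$ under $g_1,g_2,\ldots$.

\smallskip
\noindent\textbf{The first phase.}
Take $D=32$ for the first $8\lceil\log m\rceil$ steps. Then $g(x)=(1+7x^2)/8$
maps $[0,1/4]$ into itself, and
$$1-g(x)=\tfrac78(1+x)(1-x)\ge\tfrac{35}{32}(1-x)\quad
\text{for }1/4\le x\le1.$$
Since $(35/32)^8>2$, the image of $1-1/m$ after these steps is at most $1/4$.
They multiply the length of the list by
$2^{80\lceil\log m\rceil}\le(2m)^{80}$.

\smallskip
\noindent\textbf{The second phase.}
Put $\eta_j:=2^{-2^j}$, and let $r$ be least with $\eta_r\le\eps/3$. Then
$r\ge1$ and $\eta_r>(\eps/3)^2$. Perform $r$ further steps, taking
$D=16/\eta_j$ in the $j$-th of them. If $0\le x\le\eta_{j-1}/2$, then in that
step
$$g(x)\le\eta_j/4+x^2\le\eta_j/2.$$
As $\eta_0/2=1/4$, it follows that $f_0(1-1/m)\le\eta_r/2\le\eps/6$. These
steps multiply the length by
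$$\prod_{j=1}^r(16/\eta_j)^2\le2^{8r+4\cdot2^r}\le\eta_r^{-8}<(3/\eps)^{16}.$$
So $Y_J$ has length at most $4d\,(2m)^{80}(3/\eps)^{16}$, which is bounded by a
fixed power of $2d/\eps$.
\end{proof}

We can now prove Theorem~\ref{thm:gap}.

\smallskip
\noindent\textbf{Set-up.} With $c$ as in Lemma~\ref{lem:short}, put
$$\eps:=2d(\log n)^{-1/(2c)},\qquad\sigma:=(\log n)^{-1/(3c)},\qquad
k:=\left\lceil\frac{9c\log n}{\log\log n}\right\rceil,$$
so that $\sigma^k\le n^{-3}$. When $n$ is large in terms of $d$, we have
$\eps\le1/2$ and $1/\log n+\eps\le\sigma$. Let $Y=(y_1,\ldots,y_L)$ be the list
given by Lemma~\ref{lem:short}. Then $L\le\sqrt{\log n}$, so
$L^L\le2^{L^2}\le n$.

\smallskip
\noindent\textbf{The choice of words.}
Call a partition of $\{1,\ldots,L\}$ \emph{fine} if all of its parts have size
at most $\sigma L$. Choose $u(i,l)\in\{1,\ldots,L\}$ independently and
uniformly, for $1\le i\le n$ and $1\le l\le k$. For a given fine partition and
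given $i\ne j$, the probability that $u(i,l)$ and $u(j,l)$ lie in the same part
for every $l$ is at most $\sigma^k$. There are at most $L^L$ partitions, and
$\binom n2L^L\sigma^k<1$. So we can fix the $u(i,l)$ in such a way that this
happens for no fine partition and no pair $i\ne j$.

\smallskip
\noindent\textbf{The generators.}
Choose epimorphisms $\psi_i:F\to G_i$. Let $H\le G_1\times\cdots\times G_n$ be
generated by the $d+k$ elements
\begin{align*}
&(\psi_1(a_t),\ldots,\psi_n(a_t))&&(1\le t\le d),\\
&(\psi_1(y_{u(1,l)}),\ldots,\psi_n(y_{u(n,l)}))&&(1\le l\le k).
\end{align*}
Then $H$ projects onto every $G_i$. Suppose that it does not project onto
$G_i\times G_j$, and take $T$, $\alpha$ and $\beta$ as in
Lemma~\ref{lem:goursat}. The first $d$ generators show that $\alpha\psi_i$ and
$\beta\psi_j$ are the same epimorphism $\psi:F\to T$. The others show that
$\psi(y_{u(i,l)})=\psi(y_{u(j,l)})$ for all $l$. By hypothesis
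$|T|\ge\log n$, so by Lemma~\ref{lem:short} the fibres of $u\mapsto\psi(y_u)$
form a fine partition. This contradicts the choice of the $u(i,l)$.

The $G_i$ are perfect, so $H$ is the whole product by Lemma~\ref{lem:pairs}.
For large $n$ we have $d+k\le10c\log n/\log\log n$. Finally, a finitely
generated group with no non-trivial finite quotient is perfect, so the second
assertion of Theorem~\ref{thm:gap} follows from the first.

\section{Examples and computability}\label{sec:examples}
The finite simple quotients of $\SL(3,\Z)$ are the groups $\PSL(3,p)$ for $p$
prime, each with a unique kernel, by the congruence subgroup property
\cite{BLS}. So
$$d(\SL(3,\Z)^n)=d(\PSL(3,2)^n)$$
for all large $n$. The free product $A_5*A_5$ has $s=60$ and admits
$121^2-1=122\cdot120$ epimorphisms to $A_5$, so
$$d((A_5*A_5)^n)=d(A_5^{122n})$$
for all large $n$.

Small values of $n$ have to be excluded in Theorem~\ref{thm:main}. Let $H$ be
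the free product of $r$ copies of a non-trivial finitely generated group with
no non-trivial finite quotient, such as Higman's group \cite{Hig}. Then $A_5$
is the only non-trivial finite quotient of $G=A_5\times H$, while $d(G)\ge r$
by Grushko's theorem.

To see that the first assertion of Theorem~\ref{thm:gap} is sharp, let $n$ be
large. By Bertrand's postulate there is a simple group $S=\PSL(2,p)$ with
$\log n\le|S|\le9\log n$. It is $2$-generated, and Lemma~\ref{lem:hall} gives
$$d(S^n)\ge\frac{\log n}{\log|S|}=(1-o(1))\frac{\log n}{\log\log n}.$$

The proof of Theorem~\ref{thm:main} is effective. Suppose that we are given a
finite presentation of a group $G$ that has a non-trivial finite quotient. We
can compute $G/[G,G]$ and, if it is non-trivial, use
Lemma~\ref{lem:imperfect}. Otherwise we find $s$ and $B$ by listing the
homomorphisms from $G$ to finite groups of increasing order, and then find
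$k_0$ from \eqref{eq:k0}. In both cases we obtain an integer $n_0$ and the
exact value of $d(G^n)$ for every $n\ge n_0$.

\section{Appendix}
For completeness we prove the imperfect case of Theorem~\ref{thm:main}, with an
explicit condition on $n$ that involves only the number of generators.

\begin{lemma}\label{lem:imperfect}
Let $G$ be a $d$-generator group with $r:=d(G/[G,G])\ge1$. Then $G$ has a
quotient $B\cong C_p^r$ for some prime $p$, and $d(G^n)=d(B^n)=nr$ whenever
$n\ge3$ and
$$n^2d\,\bigl(1-(d+1)^{-2}\bigr)^{n-2}<1.$$
\end{lemma}
\begin{proof}
The quotient $B$ exists by the structure theorem for finitely generated abelian
groups, and $d(G^n)\ge d(B^n)=nr$.

Choose $b_1,\ldots,b_r$ that generate $G$ modulo $[G,G]$. Multiplying each of
$d$ generators of $G$ by a suitable word in the $b_l$, we obtain
$c_1,\ldots,c_d\in[G,G]$ with
$G=\langle b_1,\ldots,b_r,c_1,\ldots,c_d\rangle$. For $1\le i\le n$ and
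$1\le l\le r$, let $g_{il}\in G^n$ have $i$-th coordinate $b_l$. Choose all of
the other coordinates of these elements independently and uniformly from the
list $(1,c_1,\ldots,c_d)$. The subgroup $H$ generated by the $g_{il}$ maps onto
$(G/[G,G])^n$.

Fix $i\ne j$ and $1\le t\le d$. For each $h\notin\{i,j\}$, the pair formed by
the $i$-th and $j$-th coordinates of $g_{h1}$ equals $(c_t,1)$ with probability
at least $(d+1)^{-2}$. These $n-2$ events are independent. By our assumption on
$n$, there is a choice of the $g_{il}$ for which one of them occurs for every
triple $(i,j,t)$.

For this choice, the projection of $H$ to any two coordinates $i,j$ contains
all of the elements $(c_t,1)$ and $(1,c_t)$. Using $g_{il}$ and $g_{jl}$, we
see that it also contains $(b_l,1)$ and $(1,b_l)$ for all $l$, so it is
$G\times G$. Hence $H=G^n$ by Lemma~\ref{lem:pairs}, and $d(G^n)\le nr$.
\end{proof}

\end{document}
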